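\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\F}{\mathbf F}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathcal E}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The Shanks--R\'enyi Race over Finite Fields\\ without Linear Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shanks--R\'enyi problem asks whether every ordering of the contestants in a prime number race occurs infinitely often. The known solutions, for integers and for polynomials over a finite field, assume that zeros of $L$-functions are linearly independent. We treat the polynomial problem unconditionally. For every finite field, and every irreducible modulus of large norm $M$, we show that there are $M/(\log M)^4$ residue classes all of whose orderings occur with positive lower density. This is best possible up to the power of the logarithm. We also prove that the lead changes infinitely often in every two-way race outside an explicit sparse set, and we give explicit criteria for races among the primes of a single degree. In place of linear independence we use the $p$-adic valuations of the zeros, whose effect on the race is computed by Stickelberger's theorem.

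\medskip\noindent{\it Key words and phrases:} Shanks--R\'enyi race, Chebyshev's bias, function fields, Gauss sums.
\end{abstract}
\maketitle

\section{Introduction and Summary.}

Chebyshev's observation that primes seem to prefer the class $3$ to the class $1$ modulo $4$ led to a general question, associated with Shanks and R\'enyi. If several reduced residue classes are ranked by the number of primes up to $x$ that they contain, must every ranking occur for arbitrarily large $x$?

Rubinstein and Sarnak \cite{RS} proved that every ranking has positive logarithmic density, assuming the Generalized Riemann Hypothesis (GRH) and the linear independence over $\Q$ of the ordinates of the zeros (LI). Under these hypotheses Feuerverger and Martin \cite{FM} gave a formula for the densities, studied their symmetries, and asked what happens when the number of contestants grows with the modulus. Much has been learned since then under the same hypotheses; see for instance \cite{Lam,FHL}. Martin and Ng \cite{MN} showed that LI can be weakened. With GRH alone, however, the known results concern special situations, such as Kaczorowski's theorem \cite{Kac} that the class $1$ is infinitely often first and infinitely often last.

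The ring $\F_q[T]$ isolates this difficulty, since there the Riemann Hypothesis is a theorem of Weil. Cha \cite{Cha}, Cha and Kim \cite{CK}, and Sedrati \cite{Sed} carried the theory over to this ring, but they too assume LI. Here LI is sometimes false, and Sedrati found races in which one contestant stays ahead forever. Linear independence has been proved for most members of various families as $q\to\infty$ \cite{Kow,CFJ,PG,BDKL}. Devin \cite{Dev} and Bailleul \cite{Bai} gave criteria that require less information about the zeros. We know of no earlier unconditional theorem that produces all the orderings of a many-way race for every large prime modulus over a given field. In this paper we prove such theorems. The problem for the integers remains open.

Throughout, $q=p^f$ is a power of the prime $p$, and $m\in\F_q[T]$ is monic and irreducible of degree $d\ge2$. The norm of a polynomial of degree $n$ is $q^n$. We write
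\[
M=q^d,\qquad N=M-1,\qquad D=fd\le\log M/\log2 .
\]
A {\it class} is an element of $G=(\F_q[T]/m)^\times$, a cyclic group of order $N$. It is {\it constant} if it lies in $\F_q^\times$. Let $\pi(n;m,a)$ be the number of monic irreducible polynomials in the class $a$ of degree at most $n$, and let $\varpi(n;m,a)$ be the number of degree exactly $n$. Adapting a term from \cite{MN}, we call the race among $a_1,\dots,a_r$ {\it inclusive} if, however these classes are numbered, the integers $n$ with
\begin{equation}\label{order}
\pi(n;m,a_1)>\pi(n;m,a_2)>\dots>\pi(n;m,a_r)
\end{equation}
have positive lower density. We call it {\it degreewise inclusive} if the same is true with $\varpi$ in place of $\pi$. The first count is the one used in \cite{Cha,Sed}, and the second is the one used in \cite{BDKL,BJLLS}.

Unless we say otherwise, ``$M$ is large'' means that $M$ exceeds an absolute constant, and implied constants are absolute. Thus $q$ may be fixed, even equal to $2$, and there are no exceptional moduli.

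For $Q\ge1$, let $\mathcal C(Q)$ be the set of classes $a$ of multiplicative order at least $N/Q$ such that $a^{-1}$ contains no monic polynomial of norm less than $M/Q$. Our main result is the following.

\begin{theorem}
There is an absolute constant $c>0$ such that, if $M$ is large and $1\le Q\le M^{1/3}$, then every set $\mathcal P\subset\mathcal C(Q)$ contains at least $c|\mathcal P|/(Q\log M)^3$ classes whose race is inclusive. In particular:
\begin{enumerate}
\item there is an inclusive race modulo $m$ with at least $M/(\log M)^4$ contestants;
\item for each $\varepsilon>0$ there is a number $B$ such that, if $M$ is large in terms of $\varepsilon$, all but $\varepsilon M$ of the classes can be partitioned into at most $(\log M)^B$ inclusive races.
\end{enumerate}
\end{theorem}

Both (a) and (b) are best possible apart from the exponent of the logarithm. Indeed, for infinitely many $m$ the nonconstant classes fall into groups of about $\log M/\log\log M$ that are tied forever (see Section 5).

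For two contestants we can say explicitly which races are covered.

\begin{theorem}
Let $M$ be large. Let $a$ and $b$ be nonconstant classes, at least one of which has order at least $M^{4/5}$, and suppose that $b\ne a^{p^s}$ for all $s\ge0$. Then the race between $a$ and $b$ is degreewise inclusive. If neither $a^{-1}$ nor $b^{-1}$ contains a monic polynomial of norm less than $M^{5/6}$, then it is also inclusive.
\end{theorem}

The condition $b\ne a^{p^s}$ is automatic when one class is a square and the other is not. So once $M^{5/6+o(1)}$ explicit classes are discarded, every square overtakes every nonsquare infinitely often, in spite of Chebyshev's bias.

For the degreewise count we have explicit criteria with many contestants as well. Put
\[
E(n;a)=q^{-n/2}\big(Nn\,\varpi(n;m,a)-q^n\big),
\]
and let $\mu_{m;a_1,\dots,a_r}$ be the limiting distribution of $(E(n;a_1),\dots,E(n;a_r))$.

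\begin{theorem}
The race among $a_1,\dots,a_r$ is degreewise inclusive in each of the following cases.
\begin{enumerate}
\item The $a_j$ have a common order $\ell>\sqrt M+1$, and $a_j\ne a_k^{\pm p^s}$ whenever $j\ne k$ and $s\ge0$.
\item $M$ is large, $r\le M^{1/7}$, the least order $\ell$ of the $a_j$ is at least $M^{2/3}$, and
\begin{equation}\label{norel}
a_j^{n_1}\ne a_k^{n_2p^s}\quad\text{whenever } j\ne k,\ s\ge0,\text{ and } 0<|n_1n_2|\le r^2\log^3M .
\end{equation}
\end{enumerate}
In case {\rm(b)} the support of $\mu_{m;a_1,\dots,a_r}$ contains the cube $[-W,W]^r$, where $W=\ell^2/(600\,r^2M\log^2M)$.
\end{theorem}

When $M>4$, part (a) applies to a set of $\phi(N)/2D$ primitive roots. The hypotheses of part (b) hold for all but a proportion $O(M^{-1/6})$ of the $r$-tuples.

Finally, Feuerverger and Martin \cite[Theorem 2(a)]{FM} showed that their densities do not change when every contestant is inverted. Over $\F_q[T]$ there is a much larger group of symmetries, and no hypothesis is needed. Let $\psi(n;a)$ be the sum of $\deg P$ over the powers $P^k$ of monic irreducibles that have degree $n$ and lie in the class $a$.

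\begin{theorem}
If $u$ is coprime to $N$, then $\mu_{m;a_1^u,\dots,a_r^u}=\mu_{m;a_1,\dots,a_r}$. If $a$ and $b$ have the same order, then either their race is degreewise inclusive, or $\psi(n;a)=\psi(n;b)$ for every $n$.
\end{theorem}

The method is as follows. The race is governed by continuous functions on a compact group $H$, the closure of the powers of the normalized zeros. The hypothesis LI says that $H$ is as large as possible. We do not determine $H$. Instead we use the fact that every $p$-adic valuation gives a one-parameter subgroup of $H$. The valuations of the individual zeros are unknown. But the derivative of the race at the identity of $H$ involves only the product of the zeros of each $L$-function, and this is essentially a Gauss sum. Stickelberger's theorem then shows that the derivative is large enough to steer the race.

Several ingredients come from earlier work. Working near the identity goes back to Littlewood and is central in \cite{Kac}. The relation between valuations and $H$ belongs to Serre's theory of Frobenius tori; see \cite{DKZ}. Galois conjugation of zeros was used in \cite{BJLLS} to produce examples of ties. We also use the theorem of Chowla and Okada on cotangent values \cite{Cho,Oka}, and the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}.

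In Section 2 we describe $H$, prove Theorem 4, and compute the derivative. Theorem 3, where the method is most transparent, is proved in Section 3. Theorems 1 and 2 are proved in Section 4. Section 5 discusses sharpness and what remains open.

\section{Analytic Description of the Races.}

\subsection{Notation and background.}
A character $\chi$ of $G$ is {\it even} if it is trivial on $\F_q^\times$. Put $\delta_\chi=1$ in this case and $\delta_\chi=0$ otherwise. For $\chi\ne\chi_0$, Weil's theorem (see \cite[Proposition 6.4]{Cha}) gives
\begin{equation}\label{weil}
\sum_{y\text{ monic}}\chi(y)z^{\deg y}=(1-z)^{\delta_\chi}\prod_{\gamma\in Z(\chi)}(1-\sqrt q\,\gamma z),
\end{equation}
where $Z(\chi)$ is a multiset of $d-1-\delta_\chi$ numbers of absolute value $1$. Each $\sqrt q\,\gamma$ is an algebraic integer, and $Z(\bar\chi)$ consists of the inverses of the elements of $Z(\chi)$. We let $Z(\chi_0)$ be empty.

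Let $\Gamma$ be the subgroup of the unit circle $S^1$ generated by $-1$ and all the $\gamma$, with the discrete topology. Let $H=\Hom(\Gamma,S^1)$ be its compact dual, and let $\iota\in H$ be the inclusion map. The sequence $\iota^n$ is equidistributed in $H$ by Weyl's criterion, because the characters of $H$ are the maps $h\mapsto h(\gamma)$ with $\gamma\in\Gamma$, and $\gamma^n$ has mean zero unless $\gamma=1$.

Let $\rho(a)\le2$ be the number of square roots of $a$ in $G$. For $h\in H$ define
\begin{gather*}
\Phi_a(h)=-\sum_\chi\bar\chi(a)\sum_{\gamma\in Z(\chi)}h(\gamma),\\
\E_a(h)=\Phi_a(h)-\rho(a)\frac{1+h(-1)}2,\qquad
\E_a^*(h)=\sum_{k\ge0}q^{-k/2}\E_a(h\iota^{-k}).
\end{gather*}
These functions are continuous, and $|\Phi_a|\le Nd$. Replacing $\chi$ by $\bar\chi$ shows that they are real, and that
\begin{equation}\label{reverse}
\Phi_a(h^{-1})=\Phi_{a^{-1}}(h).
\end{equation}
Logarithmic differentiation of \eqref{weil} and orthogonality give the explicit formula
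\begin{equation}\label{explicit}
N\psi(n;a)=q^n-d\,\mathbf 1_{d\mid n}-\sum_{\chi\ne\chi_0}\delta_\chi\bar\chi(a)+q^{n/2}\Phi_a(\iota^n).
\end{equation}
The sum over $\chi$ here depends only on whether $a$ is constant.

\begin{lemma}\label{onepoint}
The measure $\mu_{m;a_1,\dots,a_r}$ is the image of Haar measure under the map $(\E_{a_1},\dots,\E_{a_r})\colon H\to\R^r$, and its support is the image of $H$. If $\E^*_{a_1}(h)>\dots>\E^*_{a_r}(h)$ for a single $h\in H$, then \eqref{order} holds on a set of positive lower density. The same is true with $\E$ and $\varpi$ in place of $\E^*$ and $\pi$.
\end{lemma}

\begin{proof}
Fix $m$ and let $n\to\infty$. By \eqref{explicit}, squares of irreducibles contribute $(\rho(a)/N+o(1))q^{n/2}$ to $\psi(n;a)$ if $n$ is even, and they contribute nothing if $n$ is odd. Higher powers contribute $o(q^{n/2})$. Hence $E(n;a)=\E_a(\iota^n)+o(1)$. Since $n/(n-k)\le k+1$ for $0\le k<n$, dominated convergence gives
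\begin{align*}
\frac{Nn}{q^{n/2}}\big(\pi(n;m,a)-\pi(n;m,b)\big)
&=\sum_{k=0}^{n-1}\frac n{n-k}\,q^{-k/2}\big(E(n-k;a)-E(n-k;b)\big)\\
&=\E_a^*(\iota^n)-\E_b^*(\iota^n)+o(1).
\end{align*}
The lemma follows from the equidistribution of $\iota^n$, as nonempty open subsets of $H$ have positive measure.
\end{proof}

\subsection{The Galois action.}
Let $U=(\Z/N\Z)^\times$, and regard $\overline\Q$ as a subfield of $\mathbf C$. The prime $p$ ramifies in $\Q(\sqrt p)$ but not in the $N$th cyclotomic field. For each $u\in U$ we may therefore choose an automorphism $\sigma_u$ of $\overline\Q$ that fixes $\sqrt q$ and raises every $N$th root of unity to the power $u$. By \eqref{weil},
\begin{equation}\label{galois}
\sigma_uZ(\chi)=Z(\chi^u).
\end{equation}
In particular $\sigma_u$ restricts to an automorphism of $\Gamma$.

\begin{proof}[Proof of Theorem 4]
By \eqref{galois} and the equality $\rho(a^u)=\rho(a)$, we have $\E_{a^u}(h\circ\sigma_u)=\E_a(h)$. The map $h\mapsto h\circ\sigma_u$ is an automorphism of $H$, so it preserves Haar measure. This proves the first assertion.

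If $a$ and $b$ have the same order, then $b=a^u$ for some $u\in U$. Thus the continuous function $\E_a-\E_b=\Phi_a-\Phi_b$ has mean zero. If it takes both signs, Lemma \ref{onepoint} applies. Otherwise it vanishes identically. Since $a$ and $b$ are both constant or both nonconstant, \eqref{explicit} then gives $\psi(n;a)=\psi(n;b)$ for all $n$.
\end{proof}

\subsection{The derivative at the identity.}
Let $V=\Hom(\Gamma,\R)$, a finite-dimensional Euclidean space under the norm
\[
\|x\|^2=\sum_\chi\sum_{\gamma\in Z(\chi)}x(\gamma)^2 .
\]
Every $x\in V$ gives an element $e^{ix}$ of $H$, and this element takes the value $1$ at $-1$.

If $a$ is nonconstant, then
\begin{equation}\label{orth}
\sum_\chi\bar\chi(a)\theta(\chi)=0\quad\text{whenever $\theta(\chi)$ depends only on }\chi|_{\F_q^\times},
\end{equation}
because $\bar\chi(a)$ sums to zero over each coset of the group of even characters. Taking $\theta(\chi)=d-1-\delta_\chi$ and removing the term $\chi_0$, we find that $\Phi_a(1)=d-2$. So all nonconstant classes are level at the identity. Since $|e^{it}-1-it|\le t^2/2$, for such classes we have
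\begin{equation}\label{taylor}
\big|\Phi_a(e^{ix})-(d-2)-L_a(x)\big|\le\tfrac12\|x\|^2,\qquad
L_a(x)=-i\sum_\chi\bar\chi(a)\sum_{\gamma\in Z(\chi)}x(\gamma).
\end{equation}

Fix a valuation $v$ of $\overline\Q$ above $p$, normalized by $v(q)=1$, and an embedding of the field $\F_q[T]/m$ in its residue field. Let $\omega$ be the Teichm\"uller character of $G$, so that $\omega(a)$ is the $N$th root of unity that reduces to $a$. Write $\omega(a)=e^{2\pi i\beta(a)}$. Then $\beta$ is an isomorphism from $G$ to $\frac1N\Z/\Z$. For nonzero $\beta\in\frac1N\Z/\Z$ define
\[
\tau(\beta)=\sum_{s=0}^{D-1}\cot(\pi p^s\beta).
\]
Since $p^D\equiv1\pmod N$, we have $\tau(p\beta)=\tau(\beta)$. For $u\in U$, let $v_u\in V$ be the restriction of $v\circ\sigma_u^{-1}$ to $\Gamma$. The next lemma is our substitute for LI.

\begin{lemma}\label{key}
For every $u\in U$ and every nonconstant class $a$,
\[
\|v_u\|^2\le\frac{Nd}4\qquad\text{and}\qquad L_a(v_u)=-\frac1{2f}\,\tau(u\beta(a)).
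\]
\end{lemma}

\begin{proof}
Both $\sqrt q\,\gamma$ and $\sqrt q\,\gamma^{-1}$ are algebraic integers when $\gamma\in Z(\chi)$. Hence $|v_u(\gamma)|\le\frac12$, which gives the first assertion. By \eqref{galois} we have $L_a(v_u)=L_{a^u}(v)$, so it remains to compute $L_a(v)$.

Let $\chi\ne\chi_0$. For $y\in G$, let $\lambda(y)$ be the coefficient of $T^{d-1}$ in the representative of $y$ of degree less than $d$. Comparing coefficients of $z^{d-1}$ in \eqref{weil}, we get
\[
J:=\sum_{\lambda(y)=1}\chi(y)=\pm\, q^{(d-1-\delta_\chi)/2}\prod_{\gamma\in Z(\chi)}\gamma .
\]
The sum of $\chi(y)$ over $\lambda(y)=t$ is $\chi(t)J$ when $t\ne0$, and is therefore $-J\sum_{t\ne0}\chi(t)$ when $t=0$. If $\eta$ is a nontrivial additive character of $\F_q$, it follows that
\[
g(\chi):=\sum_{y\in G}\chi(y)\eta(\lambda(y))=J\sum_{t\in\F_q^\times}\chi(t)(\eta(t)-1).
\]
The last sum depends only on $\chi|_{\F_q^\times}$. It equals $-q$ if $\chi$ is even, and it is a nonzero Gauss sum otherwise. Consequently
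\[
\sum_{\gamma\in Z(\chi)}v(\gamma)=v(g(\chi))-\frac d2+\theta(\chi),
\]
where $\theta(\chi)$ depends only on $\chi|_{\F_q^\times}$ and vanishes for even $\chi$.

Now $g(\chi)$ is a Gauss sum for the field with $p^D$ elements. Stickelberger's theorem \cite[\S6.2]{Was} states, in our normalization, that
\[
v(g(\omega^{-j}))=\frac1f\sum_{s=0}^{D-1}\Big\{\frac{p^sj}N\Big\}\qquad(0<j<N),
\]
where braces denote the fractional part. Write $(\!(t)\!)=\{t\}-\frac12$ for $t\notin\Z$ and $(\!(t)\!)=0$ for $t\in\Z$. Since $D/2f=d/2$, we obtain
\[
\sum_{\gamma\in Z(\omega^{-j})}v(\gamma)=\frac1f\sum_{s=0}^{D-1}\Big(\!\!\Big(\frac{p^sj}N\Big)\!\!\Big)+\theta(\omega^{-j}).
\]
This also holds for $j=0$, when both sides vanish. Multiply by $e^{2\pi ij\beta(a)}$ and sum over $j$ modulo $N$. The term involving $\theta$ disappears by \eqref{orth}. In the $s$th of the other terms we replace $j$ by $p^{D-s}j$ and use the identity
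\[
\sum_{j\bmod N}\Big(\!\!\Big(\frac jN\Big)\!\!\Big)e^{2\pi ij\beta}=\frac1{e^{2\pi i\beta}-1}+\frac12=-\frac i2\cot\pi\beta
\qquad\big(0\ne\beta\in\tfrac1N\Z/\Z\big).
\]
The total is $-i\tau(\beta(a))/2f$, and multiplication by $-i$ gives $L_a(v)$.
\end{proof}

\subsection{The function $\tau$.}
Put $\kappa=p/(\pi(p-1))$, so that $1/\pi<\kappa\le2/\pi$.

\begin{lemma}\label{peak}
Let $\ell>1$ divide $N$, and let $b$ be an integer coprime to $\ell$. If $b$ is congruent to a power of $p$ modulo $\ell$, then $\tau(b/\ell)=\kappa\ell+O(D\sqrt M)$. Otherwise $\tau(b/\ell)\le\frac12\kappa\ell+O(D\sqrt M)$. In particular,
\begin{equation}\label{quarter}
\tau(1/\ell)\ge\ell/4\quad\text{if $M$ is large and }\ell\ge\tfrac12M^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $s$ modulo $D$, let $b_s$ be a residue of $p^sb$ modulo $\ell$ of least absolute value. The term $\cot(\pi b_s/\ell)$ lies between $0$ and $\ell/(\pi b_s)$. Call $b_s$ {\it small} if $|b_s|<\ell/(2\sqrt M)$. The terms that are not small contribute $O(D\sqrt M)$.

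Suppose that two different indices have small residues. We may write them as $s$ and $s+k$ with $1\le k\le D/2$. Then $|p^kb_s|<\ell/2$, so the congruence $b_{s+k}\equiv p^kb_s$ is an equality. Thus the small residues, if there are any, are distinct numbers of the form $p^kb^*$ with $k\ge0$, where $b^*$ is the one of least absolute value.

If $b$ is not a power of $p$ modulo $\ell$, then $b^*<0$ or $b^*\ge2$, and the small terms sum to at most $\kappa\ell/2$. If it is, then the small residues are exactly the powers $p^k<\ell/(2\sqrt M)$. Each contributes $\ell/(\pi p^k)+O(1)$, for a total of $\kappa\ell+O(\sqrt M+D)$.
\end{proof}

\section{Races in a Single Degree.}

In this section we prove Theorem 3. We write $\beta_j=\beta(a_j)$.

\subsection{The special case of equal orders.}
Assume the hypotheses of part (a), and write $\beta_j=b_j/\ell$ with $b_j$ coprime to $\ell$. The $a_j$ are nonconstant, since $\ell>q$. Also, $-1$ is not a power of $p$ modulo $\ell$; otherwise $\ell$ would divide $p^s+1$ for some $s\le D/2$, whereas $\ell>\sqrt M+1$. So the $2r$ cosets $\pm b_j\langle p\rangle$ in $(\Z/\ell\Z)^\times$ are distinct.

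We claim that the $r$ functions $u\mapsto\tau(u\beta_j)$ on $U$ are linearly independent. This follows from the theorem of Chowla and Okada \cite{Cho,Oka}, and we include the short argument. Suppose that $\sum_jz_j\tau(u\beta_j)=0$ for all $u$. Let $F$ be the odd function on $(\Z/\ell\Z)^\times$ that equals $\pm z_j$ on $\pm b_j\langle p\rangle$ and vanishes elsewhere. Since $U$ maps onto $(\Z/\ell\Z)^\times$, we have $\sum_bF(b)\cot(\pi ub/\ell)=0$ for every $u$ coprime to $\ell$. For an odd Dirichlet character $\xi$ modulo $\ell$, the partial fraction expansion of the cotangent gives
\[
\sum_{u\in(\Z/\ell\Z)^\times}\xi(u)\cot\frac{\pi ub}\ell=\bar\xi(b)\,\frac{2\ell}\pi L(1,\xi).
\]
As $L(1,\xi)\ne0$, the odd function $F$ is orthogonal to every odd character. Hence $F=0$, which proves the claim.

By Lemma \ref{key}, the linear forms $L_{a_1},\dots,L_{a_r}$ on $V$ are therefore independent. Choose $x$ with $L_{a_j}(x)=-j$ for each $j$. Classes of the same order have the same number of square roots, so \eqref{taylor} gives
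\[
\E_{a_j}(e^{itx})=d-2-\rho(a_1)-jt+O(t^2\|x\|^2).
\]
For small $t>0$ this is strictly decreasing in $j$. The numbering of the $a_j$ was arbitrary, so Lemma \ref{onepoint} proves part (a).\qed

\subsection{The general case.}
When squares and nonsquares compete, an infinitesimal displacement no longer suffices. We use the following standard device, here and in Section 4.

\begin{lemma}\label{brouwer}
If $R\colon[-2Y,2Y]^r\to[-Y,Y]^r$ is continuous, then $y+R(y)$ takes every value in $[-Y,Y]^r$.
\end{lemma}

\begin{proof}
For $w\in[-Y,Y]^r$, the map $y\mapsto w-R(y)$ sends $[-2Y,2Y]^r$ into itself. It has a fixed point by Brouwer's theorem.
\end{proof}

Assume the hypotheses of part (b), and let $\ell_j$ be the order of $a_j$. The $a_j$ are again nonconstant. The set $U_j=\{u\in U\colon u\beta_j=1/\ell_j\}$ is a coset of the kernel of reduction modulo $\ell_j$. Define an $r\times r$ matrix $X$ by
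\[
X_{kj}=\frac1{|U_j|}\sum_{u\in U_j}\tau(u\beta_k).
\]

\begin{lemma}\label{matrix}
The matrix $X$ is invertible, and $\|X^{-1}y\|_\infty\le8\|y\|_\infty/\ell$ for all $y\in\R^r$.
\end{lemma}

\begin{proof}
By \eqref{quarter} we have $X_{jj}\ge\ell_j/4$. Now let $k\ne j$, and put $g=\gcd(\ell_j,\ell_k)$, so that $g\ge\ell_j\ell_k/N>1$. Fix $s$, and write $p^su\beta_k=b/\ell_k$ with $|b|\le\ell_k/2$. As $u$ runs over $U_j$, the integer $b$ is equidistributed over the $\phi(\ell_k)/\phi(g)$ reduced residues modulo $\ell_k$ that lie in one reduced class $b_0$ modulo $g$. Take $0<|b_0|\le g/2$. The mean of $|\cot(\pi b/\ell_k)|$ is at most
\[
\frac{\phi(g)}{\phi(\ell_k)}\sum_{\substack{|b|\le\ell_k/2\\ b\equiv b_0\ (g)}}\frac{\ell_k}{\pi|b|}
\ll\Big(\frac g{|b_0|}+\log M\Big)\log\log M .
\]
Put $n_1=b_0\ell_j/g$ and $n_2=\ell_k/g$. For $u\in U_j$, both $n_1u\beta_j$ and $n_2p^su\beta_k$ equal $b_0/g$ modulo $1$. Hence $a_j^{n_1}=a_k^{n_2p^s}$, and \eqref{norel} forces $|n_1n_2|>r^2\log^3M$. Therefore
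\[
\frac{g^2}{b_0^2}=\frac{\ell_j\ell_k}{|b_0n_1n_2|}\le\frac{\ell_j\ell_k}{r^2\log^3M}.
\]
Summing over the $D$ values of $s$, we find for large $M$ that
\[
\frac{|X_{kj}|}{\sqrt{\ell_j\ell_k}}\le O\Big(\frac{\log\log M}{r\sqrt{\log M}}+\frac{\log^3M}{M^{2/3}}\Big)\le\frac1{8r}.
\]
So the matrix $(X_{kj}/\sqrt{\ell_j\ell_k})$ has diagonal entries at least $\frac14$, and the other entries in each row have absolute values summing to at most $\frac18$. Its inverse has norm at most $8$ with respect to $\|\cdot\|_\infty$, and the lemma follows.
\end{proof}

Given $y\in\R^r$, put $z=-2fX^{-1}y$ and
\[
x(y)=\sum_{j=1}^r\frac{z_j}{|U_j|}\sum_{u\in U_j}v_u .
\]
By Lemmas \ref{key} and \ref{matrix}, we have $L_{a_k}(x(y))=y_k$ and $\|x(y)\|\le8fr\sqrt{Md}\,\|y\|_\infty/\ell$. Let
\[
Y=\frac{\ell^2}{128\,r^2f^2dM}.
\]
If $\|y\|_\infty\le2Y$, then $\frac12\|x(y)\|^2\le Y$. By \eqref{taylor} and Lemma \ref{brouwer}, the image of $H$ under $(\E_{a_1},\dots,\E_{a_r})$ contains the cube of half-side $Y$ centered at the point with coordinates $d-2-\rho(a_j)$. These coordinates are at most $d$ in absolute value. Since $f^2d\le D^2$, we have $Y\ge2W$. Also $W\gg M^{1/21}/\log^2M$, so $W\ge d$ for large $M$. The image therefore contains $[-W,W]^r$, and Lemma \ref{onepoint} proves part (b).\qed

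\medskip
It remains to count the tuples that part (b) excludes. There are at most $M^{2/3+o(1)}$ classes of order less than $M^{2/3}$. A given relation in \eqref{norel} holds for a proportion at most $\gcd(n_1,n_2)/N$ of the tuples, and $\sum_{0<|n_1n_2|\le K}\gcd(n_1,n_2)\ll K\log^2K$. The excluded proportion is thus $\ll rM^{-1/3+o(1)}+r^4M^{-1}\log^6M\ll M^{-1/6}$.

\section{Proofs of Theorems 1 and 2.}

The function $\E_a^*$ involves all the earlier degrees, and we cannot compute its derivative. However, $\Phi_a$ is the difference of two consecutive cumulative sums, so one of these must have a large derivative. For $\nu\in\{0,1\}$ and $x\in V$, define
\[
\Psi_a^\nu(x)=\sum_{k\ge\nu}q^{-k/2}\Phi_a(e^{ix}\iota^{-k})
=-\sum_\chi\bar\chi(a)\sum_{\gamma\in Z(\chi)}w_\nu(\gamma)e^{ix(\gamma)},
\]
where $w_\nu(\gamma)=\sum_{k\ge\nu}(\sqrt q\,\gamma)^{-k}$. Note that $|w_\nu(\gamma)|<4$. Let $L_a^\nu$ be the derivative of $\Psi_a^\nu$ at $0$, a real linear form on $V$. Then
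\begin{equation}\label{split}
L_a=L_a^0-L_a^1 .
\end{equation}
By orthogonality and the Cauchy--Schwarz inequality,
\begin{equation}\label{bessel}
\sum_{a\in G}L_a^\nu(x)^2=N\sum_\chi\Big|\sum_{\gamma\in Z(\chi)}w_\nu(\gamma)x(\gamma)\Big|^2\le16Nd\,\|x\|^2 .
\end{equation}
From the definition of $\E_a^*$ and Taylor's formula,
\begin{equation}\label{slice}
q^{-\nu/2}\E_a^*(e^{ix}\iota^{-\nu})=S_a^\nu+L_a^\nu(x)+R_a^\nu(x),\qquad|R_a^\nu(x)|\le2\|x\|^2,
\end{equation}
where $R_a^\nu$ is continuous and
\[
S_a^\nu=\Psi_a^\nu(0)-\rho(a)\sum_{k\ge\nu,\ k\text{ even}}q^{-k/2}=\Psi_a^\nu(0)+O(1).
\]
The starting positions $S_a^\nu$ are not level, but most of them are nearly so.

\begin{lemma}\label{start}
Let $Q\ge1$. If $a$ and $b$ are nonconstant, and neither $a^{-1}$ nor $b^{-1}$ contains a monic polynomial of norm less than $M/Q$, then $S_a^\nu-S_b^\nu\ll d(d+Q)$.
\end{lemma}

\begin{proof}
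We have $\Phi_a(1)=\Phi_b(1)$. By \eqref{reverse} and \eqref{explicit}, for either value of $\nu$,
\[
\Psi_a^\nu(0)-\Psi_b^\nu(0)=\sum_{k\ge1}\frac{\Phi_{a^{-1}}(\iota^k)-\Phi_{b^{-1}}(\iota^k)}{q^{k/2}}
=\sum_{k\ge1}\frac N{q^k}\big(\psi(k;a^{-1})-\psi(k;b^{-1})\big).
\]
The terms with $q^k<M/Q$ vanish. A class contains at most $q^{k-d}+1$ monic polynomials of degree $k$. So each remaining term with $k\le2d$ is at most $2d(1+Mq^{-k})$ in absolute value, and these terms contribute $O(d^2+dQ)$. The terms with $k>2d$ contribute $O(d)$, because $|\Phi|\le Nd$.
\end{proof}

We begin with the two-way race, which needs nothing more.

\begin{proof}[Proof of Theorem 2]
Let $\ell$ and $\ell'$ be the orders of $a$ and $b$. By symmetry we may assume that $\ell\ge\ell'$, so that $\ell\ge M^{4/5}$. Choose $u\in U$ with $u\beta(a)=1/\ell$. We claim that
\begin{equation}\label{gap}
\tau(u\beta(a))-\tau(u\beta(b))\ge M^{3/5}/7 .
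\end{equation}
If $\ell'=\ell$, then the numerator of $u\beta(b)$ is not a power of $p$ modulo $\ell$. By Lemma \ref{peak}, the left side of \eqref{gap} is then at least $\kappa\ell/2-O(D\sqrt M)$. If $\ell'<\ell$, then it is at least $\kappa(\ell-\ell')-O(D\sqrt M)$. In this case $\ell-\ell'\ge\frac12M^{3/5}$: this is clear when $\ell'\le\ell/2$, and otherwise
\[
\ell-\ell'\ge\gcd(\ell,\ell')\ge\ell\ell'/N\ge\tfrac12M^{3/5}.
\]
Since $\kappa/2>1/(2\pi)>1/7$, the claim follows for large $M$.

Take $x=\pm M^{-21/50}v_u$. By Lemma \ref{key} and \eqref{gap},
\[
|L_a(x)-L_b(x)|\ge\frac{M^{9/50}}{14f},\qquad\|x\|^2\le dM^{8/50}.
\]
By \eqref{taylor}, the difference $\E_a(e^{ix})-\E_b(e^{ix})$ has the sign of $L_a(x)-L_b(x)$. Both signs occur, so the race is degreewise inclusive by Lemma \ref{onepoint}.

By \eqref{split} there is a $\nu$ for which $|L_a^\nu(x)-L_b^\nu(x)|\ge M^{9/50}/(28f)$. Under the additional hypothesis, Lemma \ref{start} gives $S_a^\nu-S_b^\nu\ll dM^{1/6}$. Since $\frac16<\frac9{50}$, the linear term dominates when we subtract the expansions \eqref{slice} for $a$ and $b$. Thus $\E_a^*-\E_b^*$ takes both signs, and the race is inclusive.
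\end{proof}

For Theorem 1 we must select many classes whose forms $L_a^\nu$ are quantitatively independent. We use the theorem of Bourgain and Tzafriri \cite{BT}, in the form proved by Spielman and Srivastava \cite[Theorem 2, with $\epsilon=\frac12$]{SS}.

\begin{lemma}\label{BT}
Let $w_1,\dots,w_n$ be vectors in a Euclidean space. Suppose that $\|w_j\|^2\ge\alpha>0$ for every $j$, and that $\sum_j\langle w_j,x\rangle^2\le\alpha'\|x\|^2$ for every $x$. Then there is a set $I$ of at least $\lfloor\alpha n/(4\alpha')\rfloor$ indices such that
\[
\Big\|\sum_{j\in I}t_jw_j\Big\|^2\ge\frac\alpha4\sum_{j\in I}t_j^2\qquad\text{for all real }t_j .
\]
\end{lemma}

\begin{proof}[Proof of Theorem 1]
Let $a\in\mathcal P$ have order $\ell$. Then $\ell\ge N/Q\ge\frac12M^{2/3}$, and in particular $a$ is nonconstant. Choose $u$ with $u\beta(a)=1/\ell$. By Lemma \ref{key} and \eqref{quarter}, we have $|L_a(v_u)|\ge N/(8Qf)$. By \eqref{split}, there is a $\nu$ with $|L_a^\nu(v_u)|\ge N/(16Qf)$. Identify $V$ with its dual. Since $\|v_u\|^2\le Nd/4$, we obtain
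\begin{equation}\label{long}
\|L_a^\nu\|^2\ge\alpha:=\frac N{64\,Q^2f^2d}.
\end{equation}
Fix a value of $\nu$ for which \eqref{long} holds for at least half of the classes in $\mathcal P$. By Lemma \ref{start} there are a real number $S$ and an absolute constant $C\ge1$ such that, with $Y=Cd(d+Q)$,
\begin{equation}\label{level}
|S_a^\nu-S|\le Y-1\qquad(a\in\mathcal P).
\end{equation}
Put
\[
r=\Big\lfloor\frac{|\mathcal P|}{8192\,CQ^2D^2(d+Q)}\Big\rfloor .
\]
The denominator is $O((Q\log M)^3)$, and a race with one contestant is trivially inclusive. So it suffices to find an inclusive race with $r$ contestants in $\mathcal P$ when $r\ge1$.

Apply Lemma \ref{BT} to the forms that satisfy \eqref{long}. By \eqref{bessel} we may take $\alpha'=16Nd$, and then $\alpha n/(4\alpha')\ge|\mathcal P|/(8192\,Q^2D^2)\ge r$. We obtain $a_1,\dots,a_r\in\mathcal P$ such that every eigenvalue of the Gram matrix of $L^\nu_{a_1},\dots,L^\nu_{a_r}$ is at least $\alpha/4$. For $y\in\R^r$, let $x(y)$ be the solution of least norm of the equations $L^\nu_{a_j}(x)=y_j$. It depends linearly on $y$, and
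\[
\|x(y)\|^2\le\frac4\alpha\sum_{j=1}^ry_j^2 .
\]
Since $|\mathcal P|\le N$, our choice of $r$ gives $r\le\alpha/(32Y)$. So for $\|y\|_\infty\le2Y$ the remainders in \eqref{slice} satisfy
\[
|R^\nu_{a_j}(x(y))|\le32rY^2/\alpha\le Y .
\]
By \eqref{slice}, \eqref{level}, and Lemma \ref{brouwer}, the vector
\[
\Big(q^{-\nu/2}\E^*_{a_j}\big(e^{ix(y)}\iota^{-\nu}\big)-S\Big)_{1\le j\le r}
\]
takes every value in $[-1,1]^r$. In particular its coordinates occur in every order. By Lemma \ref{onepoint}, the race among $a_1,\dots,a_r$ is inclusive. This proves the main assertion.

For (a), note that there are fewer than $2M/Q$ monic polynomials of norm less than $M/Q$, while there are $\phi(N)\gg M/\log\log M$ primitive roots. Let $Q$ be a sufficiently large constant multiple of $\log\log M$. Then $|\mathcal C(Q)|\ge\phi(N)/2$. Taking $\mathcal P=\mathcal C(Q)$ gives an inclusive race with $\gg M/((\log M)^3(\log\log M)^4)$ contestants, which is more than enough.

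For (b), the number $N/\ord(a)$ is distributed like $\gcd(j,N)$ for $j$ modulo $N$. So the mean of its logarithm is at most the sum of $(\log t)/(t-1)$ over the primes $t$ dividing $N$. This sum is $O(\log\log M)$, as one sees by splitting it at $t=\log M$. Take $Q=(\log M)^{B_0}$. By Markov's inequality, $\mathcal C(Q)$ omits $O(M/B_0+M/Q)$ classes, which is at most $\varepsilon M$ if $B_0$ is large enough. Now remove inclusive races from $\mathcal C(Q)$ one after another. Each removal takes a proportion at least $c/(Q\log M)^3$ of what remains, so nothing is left after $O(Q^3\log^4M)$ steps. We may therefore take $B=3B_0+5$.
\end{proof}

\section{Remarks and Open Questions.}

\noindent{\it Sharpness.\/}
Let $q=p$ and $m=T^p-T-1$, so that $M=p^p$. The substitution $T\mapsto T+1$ fixes $m$, permutes the monic irreducibles of each degree, and acts on $G$ as $a\mapsto a^p$. Hence $\pi(n;m,a)=\pi(n;m,a^p)$ for all $n$ and $a$. (Ties arising from such substitutions are studied in \cite{BJLLS}.) The nonconstant classes thus form permanently tied groups of size $p\sim\log M/\log\log M$. No inclusive race modulo $m$ has more than $M/p+p$ contestants, and a partition as in Theorem 1(b) needs at least $(1-\varepsilon-o(1))p$ parts. So the full race is not inclusive for every prime modulus, and the exclusion of the pairs $a,a^{p^s}$ from Theorems 2 and 3 cannot simply be dropped. For these moduli, Theorem 3(a) is within a factor $O(\log\log M)$ of the truth.

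\medskip\noindent{\it The size of the error term.\/}
Weil's theorem gives $\limsup|E(n;a)|\le Md$. If $M$ is large and $a$ is a primitive root, then Theorem 3(b) with $r=1$ shows that both $\limsup E(n;a)$ and $-\liminf E(n;a)$ are $\gg M/\log^2M$. So in infinitely many degrees there is almost no cancellation among the zeros in the explicit formula.

\medskip\noindent{\it What the method does not give.\/}
Theorem 1 does not identify its contestants, because we do not know the forms $L_a^\nu$. It would be desirable to have Theorem 3 for $\pi$ as well as for $\varpi$. We prove only that lower densities are positive, and not that they are close to $1/r!$. Our restrictions on orders and inverses are presumably defects of the proof. Composite moduli need a new idea: there the Gauss sum splits into local factors, and the derivative in Lemma \ref{key} vanishes for most classes.

\medskip\noindent{\it The integers.\/}
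Under GRH, the analogue of $V$ is the space of $\Q$-linear maps from the rational span of the ordinates to $\R$. The only such maps that we know how to write down are the multiples of the inclusion, which correspond to letting the race run. In the polynomial case, a supply of directions in which the derivative can be computed turned out to be enough. We do not know whether anything plays the role of the valuations for the classical Dirichlet $L$-functions.

\end{document}
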